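\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\kk}{\Bbbk}
\newcommand{\B}{\mathsf{B}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\HHH}{\operatorname{HHH}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\SBim}{\mathbb{S}\mathrm{Bim}}
\newcommand{\pl}{{+}}
\newcommand{\mi}{{-}}
\newcommand{\newword}[1]{\emph{\textbf{#1}}}

\begin{document}

\title{Khovanov--Rozansky Homology of Coxeter Links along Any Line}
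\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caprau, Gonz\'alez, Hogancamp and Mazin computed the triply graded Khovanov--Rozansky homology of the Coxeter knot of a partition cut out by a line. We extend their theorem to curves which follow an arbitrary line and pass above, through, or below each of its lattice points. If the curve has at most one run of passes below and at most two runs of passes above, then the homology of its Coxeter link is free over $\Z$, lies in degrees of one parity, and is computed by the Galashin--Lam superpolynomial. This covers every convex curve along a line. We also show that two runs of passes below always produce homology of both parities. Thus, among partitions weakly separated from their complement by a line, the theorem extends exactly to the concave ones.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

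\section{Introduction}

A decreasing curve $C$ between two lattice points projects to a link in the thickened torus, and hence to a link in $\R^3$. Galashin and Lam \cite{GL} showed that these \emph{monotone links} are the Coxeter links of Oblomkov and Rozansky \cite{OR}. They also attached to $C$ a superpolynomial, coming from the double affine Hecke algebra, and asked for which curves it computes the Khovanov--Rozansky (KR) homology of the link.

The homology of torus links was computed in \cite{EH,Me22,HM}, and Kim and Oh \cite{KO} matched it with the superpolynomial. Our starting point is the theorem of Caprau, Gonz\'alez, Hogancamp and Mazin \cite{CGHM}: for a triangular partition $\tau$, the homology of the Coxeter knot $K_\tau$ is free over $\Z$ and is given by a Schr\"oder polynomial $S_\tau(q,t,a)$. Here the curve is a line which misses the lattice points. In this paper the line may contain any number of lattice points, and the curve may treat each of them separately.

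\subsection{Curves along a Line}
Let $L$ be a line meeting the positive $y$-axis at $P$ and the positive $x$-axis at $Q$. Let $O_1,\dots,O_k$ be its lattice points strictly between $P$ and $Q$, from left to right. Let $\tau$ be the partition formed by the points of $\Z_{>0}^2$ weakly below $L$.

A word $w\in\{\pl,0,\mi\}^k$ determines a curve $C_w$ which follows $L$ closely and passes above, through, or below $O_i$ according as $w_i$ is $\pl$, $0$, or $\mi$. We extend $C_w$ outwards along the two axes until it reaches lattice points, and write $\LL_w$ for its monotone link. Put
\[
c(w)=1+\#\{i: w_i=0\},\qquad \delta(w)=|\tau|-\#\{i:w_i=\mi\}.
\]
The link has $c(w)$ components. We write $S_w(q,t,a)$ for the superpolynomial of $C_w$, normalized as in Definition~\ref{def:S}. A \newword{run} in a word is a maximal block of equal letters.

\begin{introthm}\label{thm:A}
Let $L$ be any line, and suppose that $w$ has at most one run of $\mi$ and at most two runs of $\pl$. Then the KR homology of $\LL_w$ is free over $\Z$ and lies in cohomological degrees of one parity. Its Poincar\'e series is given by
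\begin{equation}\label{eq:main}
S_w(q,t,a)=(1-q)^{c(w)}(at^{-1/2}q^{-1/2})^{-\delta(w)}\,\PC^{\mathrm{KR}}_{\LL_w}(q,t,a).
\end{equation}
\end{introthm}

The hypothesis holds whenever $C_w$ is the graph of a convex function. Proposition~\ref{prop:euler} gives a finite recursion for $S_w$. We point out three special cases.
\begin{enumerate}
\item The word $\pl^k$ gives the knot $K_\tau$ of \cite{CGHM}, so that $S_{\pl^k}=S_\tau$.
\item The word $0^k$ gives the link of the line $L$ itself. It is a torus link when $P$ and $Q$ are lattice points. An extension to links is the first problem proposed in \cite[\S1.5]{CGHM}.
\item If $P$ and $Q$ are lattice points and $w\in\{\pl,0\}^k$, then $\LL_w$ is one of the algebraic links for which Galashin and Lam conjectured \eqref{eq:main}. Theorem~\ref{thm:A} confirms this when $w$ has at most two runs of $\pl$.
\end{enumerate}

\subsection{Odd Homology and Weakly Triangular Partitions}
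The first hypothesis of Theorem~\ref{thm:A} is necessary for every line.

\begin{introthm}\label{thm:B}
If $w$ has at least two runs of $\mi$, then over any field the KR homology of $\LL_w$ is nonzero in cohomological degrees of both parities.
\end{introthm}

Call a partition $\lambda$ \newword{weakly triangular} if some line $L$ has $\lambda$ weakly below it and $\Z_{>0}^2\setminus\lambda$ weakly above it. Equivalently, $\lambda$ is obtained from $\tau$ by deleting some of the cells $O_i$. Then $K_\lambda=\LL_w$ for a word without zeros. Such a word with at most one run of $\mi$ has at most two runs of $\pl$, and $C_w$ can then be chosen convex. So for knots the two theorems give a complete answer.

\begin{introthm}\label{thm:C}
For a weakly triangular partition $\lambda$, the following are equivalent:
\begin{enumerate}
\item $\lambda$ is concave, that is, cut out by the graph of a convex function;
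\item the deleted cells are consecutive on $L$;
\item the KR homology of $K_\lambda$ lies in degrees of one parity;
\item the KR homology of $K_\lambda$ is free over $\Z$ and satisfies \eqref{eq:main}.
\end{enumerate}
\end{introthm}

The smallest non-triangular examples come from the line $x+y=4$. The word $\pl\mi\pl$ gives $\lambda=(3,1,1)$, for which \eqref{eq:main} holds, with
\[
S_w(q,t,0)=q^5+q^4t+q^3t^2+q^2t^3+qt^4+t^5+q^3t+2q^2t^2+qt^3 .
\]
The word $\mi\pl\mi$ gives $\lambda=(2,2)$, for which it fails.

\subsection{Methods and Earlier Work}
We isolate the $k$ crossings of $\LL_w$ that depend on $w$, and filter the KR complex by their cohomological degree. Gorsky and Wedrich \cite{GW} used such a filtration for satellites of Hopf links. The second page of the spectral sequence has a fourth grading. One hypothesis of Theorem~\ref{thm:A} bounds this grading from above, and the other bounds it from below.

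Both bounds are proved by decomposing into diagrams that we call spirals. Their homology is computed by the recursion of Elias, Hogancamp and Mellit \cite{EH,Me22,HM} with $q$ and $t$ exchanged. This mirror recursion is due to Conners \cite{Co} in a $y$-ified form; we prove the simpler form that we need. The comparison with the superpolynomial follows Mellit's idea \cite{Me21,Me22} of running the same recursion on toric braids and on link homology.

\subsection{Further Directions}
Two questions about curves along a line remain open. We do not decide parity for links with at most one run of $\mi$ and three or more runs of $\pl$, although we expect it to fail. Also, Theorem~\ref{thm:B} exhibits odd classes but does not compute the whole homology.

\subsection{Structure of the Paper}
Section~\ref{sec:KR} fixes conventions and proves the mirror recursion. Section~\ref{sec:spirals} constructs the spectral sequence and computes it for spirals. Section~\ref{sec:parity} proves the parity statement of Theorem~\ref{thm:A}, and Theorem~\ref{thm:B}. Section~\ref{sec:super} proves \eqref{eq:main}.

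\section{Khovanov--Rozansky Homology and the Mirror Recursion}\label{sec:KR}

\subsection{Soergel Bimodules and Diagrams}
We work over an arbitrary field $\kk$, with the gradings of \cite[\S2]{CGHM}. Thus the variables of $R=\kk[x_1,\dots,x_N]$ have degree $q$, the shift $\Omega$ raises cohomological degree by one, and $qt=\Omega^2$. A graded space is \newword{even} if it lies in even cohomological degrees. Put
\[
\B_i=R\otimes_{R^{s_i}}R,\qquad T_i=(\B_i\to\underline{R}),\qquad T_i^{-1}=(\underline{R}\to q^{-1}\B_i),
\]
where the underlined terms are in degree zero. If $\beta$ is an $N$-strand braid with exponent sum $e$ whose closure has $c$ components, then
\[
\PC^{\mathrm{KR}}_{\hat\beta}=(at^{1/2}q^{-1/2})^{\delta(\beta)}\,\PC(\HHH(T(\beta))),\qquad \delta(\beta)=\tfrac12(e+c-N).
\]

Braid words are read from left to right, and in $\sigma_i$ the strand going from position $i$ to $i+1$ passes underneath. When a braid word is used as a complex, $\sigma_i$ stands for the \emph{shifted} complex $q^{-1}\Omega T_i$. The \newword{box} $W_r$ is the Soergel bimodule $R\otimes_{R^{S_r}}R$ on $r$ adjacent strands, by default the first $r$. A \newword{diagram} is a tensor product of crossings and boxes. For an endomorphism $z$ of degree $q$ of a complex $X$, write $\Cone(z|X)$ for the cone of $z\colon qX\to X$.

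We use the following standard facts; see \cite{Kh,EH} for Rouquier complexes and \cite{QR}, \cite[\S2]{HRW} for boxes and Rickard complexes.
\begin{itemize}
\item[(F1)] Up to homotopy, diagrams satisfy the braid relations, boxes slide over and under strands, and variables slide along strands. A box absorbs crossings among its own strands, with no shift. A box followed by a smaller box on some of its strands is a sum of $q$-shifted copies of the larger one.
\item[(F2)] $\HHH$ is invariant under cyclic permutation of tensor factors, and $\HHH(\sigma_1(1\sqcup X))\cong q^{-1}\Omega\HHH(X)$.
\item[(F3)] For $1\le j\le r+1$ put $J_j=R\otimes_{R^{S_{[j,r+1]}}}R^{S_{[j,r]}}\otimes_{R^{S_r}}R$, so that $J_1=W_{r+1}$, $J_r=\B_rW_r$ and $J_{r+1}=W_r$. The Rickard complex of a thin strand crossing a thick one gives
\[
\sigma_j\cdots\sigma_rW_r\simeq q^{j-r-1}(\underline{J_j}\to J_{j+1}),\qquad
\sigma_1^{-1}\cdots\sigma_r^{-1}W_r\simeq(qJ_2\to\underline{J_1}).
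\]
The composite $qJ_1\to qJ_2\to J_1$ is $\pm(x_1-x_{r+1}')$, where primes denote the right action.
\end{itemize}
The identity map of $\B_i$ and the identity map of $J_2$ give, after Gaussian elimination, exact triangles
\begin{gather}
\sigma_i\to q^{-1}\sigma_i^{-1}\to q^{-1}\Cone(x_i-x_{i+1}|R),\label{eq:skein}\\
q^{-r}t\,\sigma_1^{-1}\cdots\sigma_r^{-1}W_r\to\sigma_1\cdots\sigma_rW_r\to q^{-r-1}\Omega\Cone(x_1-x'_{r+1}|W_{r+1}).\label{eq:cut}
\end{gather}
We also need the partial trace of a box:
\begin{equation}\label{eq:ptr}
\HHH(W_r(1\sqcup X))\cong(q^{r-1}+a)\,\kk[x_1]\otimes\HHH(W_{r-1}X).
\end{equation}
Indeed, $W_r$ is resolved by the Koszul complex on $e_i(x)-e_i(x')$ for $1\le i\le r$. After setting $x_1=x_1'$, row operations turn this into the Koszul resolution of $W_{r-1}$, with one extra generator of zero differential.

\subsection{The Mirror Recursion}
The \emph{meridian} and \emph{longitude} of $\T=\R^2/\Z^2$ are the images of the vertical and horizontal axes. They meet at the \emph{corner} $O$. We view $\T\times[0,1]$ as a collar in a solid torus, in which the meridian bounds a disk underneath.

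Consider disjoint curves on $\T$ travelling south-east, of which $r\geq1$ are arcs from the meridian to the longitude. List their intersections with the meridian from south to north in a binary sequence $\bu$, writing $1$ for initial points. List their intersections with the longitude from west to east in a sequence $\bv$, writing $1$ for final points. We call $(\bu,\bv)$ \newword{connected} if there are no closed curves.

Lead the final points along the longitude, above $\T$, into a box. Lead the box along the meridian, below $\T$, to the initial points. As in \cite{HM} and \cite[\S2.5]{CGHM}, the result is the closure of the diagram
\[
D(\bu,\bv)=W_r\,\beta_\bu\,\gamma_\bv
\]
on $N$ strands, where $N$ is the length of $\bu$. Here $\beta_\bu$ carries the first $r$ strands, under the others, to the positions of the ones in $\bu$. With $c_i=\sigma_i\cdots\sigma_{N-1}$, the word $\gamma_\bv$ has one factor $c_{j+1}$ for each zero of $\bv$, in order, where $j$ is the number of ones before that zero. We write $z_1,\dots,z_r$ for variables on the $r$ arcs.

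\begin{proposition}\label{prop:mirror}
If $(\bu,\bv)$ is connected, then $H(\bu,\bv)=(q\Omega^{-1})^{N-r}\HHH(D(\bu,\bv))$ is even, and is free of finite rank over $\kk[z_1,\dots,z_r]$. Its graded rank $\rho_{\bu,\bv}$ is determined by $\rho_{\emptyset,\emptyset}=1$ and
\begin{align*}
\rho_{1\bu,1\bv}&=(q^{|\bu|}+a)\rho_{\bu,\bv},&\rho_{1\bu,0\bv}&=\rho_{\bu1,\bv},\\
\rho_{0\bu,1\bv}&=\rho_{\bu,\bv1},&\rho_{0\bu,0\bv}&=q^{-|\bu|}(t\rho_{\bu0,\bv0}+\rho_{\bu1,\bv1}),
\end{align*}
where $|\bu|$ is the number of ones. That is, $\rho_{\bu,\bv}$ is the Hogancamp--Mellit polynomial $R_{\bu,\bv}(t,q,a)$.
\end{proposition}

\begin{proof}
Each rule pushes the strand just north-east of $O$ towards the south-west. The first rule removes an arc, and the last term of the fourth cuts one in two, so connectedness is preserved. We induct on the total length, then on the number of zeros, then on the position of the first one in $\bu$. We use the identities
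\[
\beta_{1\bu}=1\sqcup\beta_\bu,\quad \beta_{0\bu}=\sigma_{|\bu|}\cdots\sigma_1(1\sqcup\beta_\bu),\quad (1\sqcup\beta_\bu)c_1=c_1\beta_{\bu0},\quad c_{|\bu|+1}\beta_{\bu0}=\beta_{\bu1}.
\]
The first rule is \eqref{eq:ptr}. The second holds because $\beta_{1\bu}c_1=\sigma_1\cdots\sigma_{r-1}\beta_{\bu1}$. For the third, slide the box to get $\sigma_r\cdots\sigma_1(1\sqcup W_r\beta_\bu\gamma_\bv)$, apply (F2), and absorb the remaining $r-1$ crossings.

For the fourth, put $\Lambda=\sigma_r\cdots\sigma_1\sigma_1\cdots\sigma_r$. Then $D(0\bu,0\bv)\simeq\Lambda W_r\,c_{r+1}\beta_{\bu0}\gamma_\bv$. Multiply \eqref{eq:cut} on the left by $\sigma_r\cdots\sigma_1$. Replacing $\Lambda W_r$ by $W_r$ gives a conjugate of $D(\bu0,\bv0)$, and replacing it by $W_{r+1}$ gives $D(\bu1,\bv1)$. The linear form in \eqref{eq:cut} acts as $z'-z''$, where $z'$ and $z''$ belong to the two halves of the cut arc. By induction it acts injectively. By parity the long exact sequence reduces to
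\[
0\to q^{-r}t\,H(\bu0,\bv0)\to H(0\bu,0\bv)\to q^{-r}H(\bu1,\bv1)/(z'-z'')\to0 .
\]
Both outer terms are even and free over $\kk[z_1,\dots,z_r]$, hence so is the middle one.
\end{proof}

\section{Spirals and a Fourth Grading}\label{sec:spirals}

We may assume that $k\ge1$: otherwise raise $L$ until it meets lattice points, and pass below them. Rotating $L$ slightly if $k=1$, we may also assume that its slope is $-n/m$ with $m,n$ coprime integers. Then $L$ covers a closed curve $G\subset\T$ through $O$.

\subsection{Marked Diagrams and Their Closures}
A \newword{marked complex} $(X;e,f)$ is a complex $X\in K^b(\SBim_d)$ with two positions $e,f$, distinct unless $d=1$. A braid $g$ is \newword{layered} if the strand starting at $e$ is underneath at all its crossings, and the strand starting at $f$ is on top at all its crossings. We then call $(X;e,f)$ \newword{equivalent} to $g^{-1}Xg$, marked at the other ends of these two strands. Every marked complex has a \emph{standard form}, with marks $(1,d)$. It is unique up to conjugation by braids on the middle $d-2$ strands.

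Let $d=k+1$. We close a marked diagram in $\T\times[0,1]$ as follows. Draw it near $O$, with strands running south-east along $G$ and positions increasing towards the north-east. Join the end of position $i$ to its beginning by a path parallel to $G$, the $i$th \newword{turn}. Place turn $e$ below everything else, and replace its part before $P$ by the arc of the meridian going south from $O$ to $P$. Place turn $f$ above everything else, and replace its part after $Q$ by the arc of the longitude going east from $Q$ to $O$. (No replacement is made at an intercept which is a lattice point.) A layered braid slides along the turns, so equivalent diagrams have isotopic closures.

These closures are braided in the solid torus. So there is a braid $\beta_L$ such that the closure of a diagram $X$ in standard form is the ordinary closure of $\beta_LX$, with $X$ on $d$ adjacent strands. For a word $w$ put
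\[
T_w=\epsilon_k\cdots\epsilon_2\epsilon_1,\qquad \epsilon_i=T_i,\ R,\ T_i^{-1}\quad\text{for}\quad w_i=\pl,\ 0,\ \mi ,
\]
with marks $(1,d)$. We also allow a fourth letter $\B$, for which $\epsilon_i=\B_i$.

The closure of $T_w$ is $\LL_w$. To see this, tilt the band of turns until turn $i$ lies at height proportional to $i$. The turns become the successive pieces of $C_w$. The strand returning from the last turn of a component to its first becomes vertical, and the curve passes it on the north-east exactly at the positive crossings.

For $w=\mi^k$ the resulting braid is conjugate to a positive braid $\beta_\bu\gamma_\bv$ with $r=1$. It has $\delta=|\tau|-k$ by \cite[Theorem 3]{CGHM}. Therefore $\delta(\beta_L)=|\tau|$, and our braid for $\LL_w$ has $\delta=\delta(w)$.

\subsection{The Spectral Sequence}
For a complex $X=(X^i)$ in standard form on $k+1$ strands, put
\[
F(X)=t^{|\tau|}\HHH(T(\beta_L)X),\qquad E^i(X)=H^i\big(\cdots\to F(X^i)\to F(X^{i+1})\to\cdots\big),
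\]
where each $X^i$ is regarded as a complex in degree zero. Each $E^i(X)$ is triply graded. We call half of its cohomological degree the \newword{$t$-degree}. Filtering by $i$ gives a natural spectral sequence with second page $E(X)$, converging to $F(X)$. Its differential $d_j$ raises $i$ by $j$ and lowers the $t$-degree by $(j-1)/2$. Exact triangles give long exact sequences for $E$ which preserve the $t$-degree.

We call $X$ \newword{pure} if $E^i(X)=0$ for $i\neq0$ and $E^0(X)$ is even. In that case $F(X)\cong E^0(X)$.

\begin{lemma}\label{lem:trace}
$E(X)$ depends only on the equivalence class of $X$, compatibly with the action of the variables.
\end{lemma}

\begin{proof}
It suffices to show $E(XT_i)\cong E(T_iX)$ for $2\le i\le d-2$. The turns $i$ and $i+1$ are parallel all the way around the closure. If two strands run parallel through a braid, then conjugation by its Rouquier complex takes the bimodule $\B$ at one end to the bimodule $\B$ at the other. The space of degree zero maps $\B\to R$ is one-dimensional, so this identification can be scaled to respect multiplication. Sliding around the closure gives isomorphisms $F(X^jY)\cong F(YX^j)$ for $Y\in\{\B_i,R\}$. They are natural in $X^j$ and compatible with $\B_i\to R$, so they identify the two complexes.
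\end{proof}

\subsection{Spirals}
\begin{definition}
Choose $r$ closed intervals in $\R$, of positive integer lengths with sum $d$, whose left endpoints are nonzero and distinct modulo $\Z$. Orient them all to the right or all to the left. Cut them into unit intervals, which we number from left to right and identify with the turns. The cut points are \emph{joints}; say $p$ of them are negative and $p'$ are positive. The first turn of an interval is a \emph{source} and the last is a \emph{sink}.

The associated \newword{spiral} $X$ has a box in positions $p+1,\dots,p+r$, and three layers of strands with no crossings inside a layer:
\begin{itemize}
\item on top, strands from the positions of the sinks to the box;
\item in the middle, a \emph{through strand} for each joint, going from the position of the turn before the joint to that of the turn after it, and passing left of the box if the joint is negative and right if it is positive;
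\item at the bottom, strands from the box to the positions of the sources.
\end{itemize}
We mark a source $e$ and a sink $f$, and put $\hat X=(q\Omega^{-1})^{p'-p}X$. The spiral is \newword{upper} if $p=0$ and \newword{lower} if $p'=0$.
\end{definition}

Removing the box from the closure leaves $r$ arcs, one for each interval, with variables $z_1,\dots,z_r$. Extra crossings within the top or the bottom layer are absorbed by the box; we use this without comment. For one interval oriented to the right, $\hat X=T_w$ with $w=\mi^p\pl^{p'}$.

Suppose we translate an interval so that one joint crosses $0$. Let $X^-$ and $X^+$ be the spirals in which this joint is negative and positive. Let $X^\circ$ be the spiral in which the interval is cut at this joint. The diagram $X^-$ is obtained from $X^+$ by inserting $\Lambda^{-1}$ on the box and the through strand to its right. Replacing $W_r$ by $W_{r+1}$ there gives $X^\circ$, since that through strand crosses no other through strand. So \eqref{eq:cut} gives a triangle, up to $q$-shifts,
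\begin{equation}\label{eq:wall}
\hat X^-\to\hat X^+\to\Cone(z'-z''|\hat X^\circ),
\end{equation}
where $z'$ and $z''$ belong to the two halves of the interval.

\begin{lemma}\label{lem:even}
For a spiral $X$ on $k+1$ strands, $F(\hat X)$ is even and free over $\kk[z_1,\dots,z_r]$. If $X$ is lower, its closure is that of $D(\bu,\bv)$ for a connected pair, and the graded rank of $F(\hat X)$ is $q^{|\tau|}(t/q)^p\rho_{\bu,\bv}$.
\end{lemma}

\begin{proof}
Let $X$ be lower. Its turns and through strands form disjoint arcs on $\T$. They start on the meridian, at $P$ or just south of $O$. They end on the longitude, at $Q$ or just west of $O$. Their ends are joined to the box from below and from above, respectively. This is the closure of some $D(\bu,\bv)$. If $\beta_L$ has $N$ strands, its exponent sum is $2|\tau|+N-d$, and $d=r+p$. Hence $F(\hat X)\cong q^{|\tau|}(t/q)^pH(\bu,\bv)$, and Proposition~\ref{prop:mirror} applies.

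In general use \eqref{eq:wall} and induction on $p'$. As in Proposition~\ref{prop:mirror}, we get a short exact sequence $0\to F(\hat X^-)\to F(\hat X^+)\to F(\hat X^\circ)/(z'-z'')\to0$ whose outer terms are even and free.
\end{proof}

\begin{theorem}\label{thm:pure}
For every spiral $X$ on $k+1$ strands, $\hat X$ is pure.
\end{theorem}

\begin{proof}
Shorten each interval by $1/3$ at each of its marked ends, and induct on the sum of the squares of the resulting lengths. We translate the intervals independently. The spiral changes at two kinds of walls. At the first kind a joint crosses $0$, and we have the triangle \eqref{eq:wall}.

At the second kind, two intervals $I$ and $J$ have $h\ge1$ turns in common. These occupy $h$ pairs of adjacent positions, and crossing the wall exchanges each pair. We compare $I$ and $J$ after shortening.

Suppose that $I$ starts no later and ends no later than $J$. Conjugate by the braid which exchanges each pair with $I$ on top. This braid is layered. The crossings on consecutive pairs cancel along the through strands. The remaining two pass the source of $J$ under $I$ and the sink of $I$ over $J$. So the two spirals are equivalent.

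Otherwise, up to renaming, $J$ lies strictly inside $I$. Let $X$ and $X'$ be the spirals in which $J$ is on the left and on the right. Then $X'\simeq\sigma_jX\sigma_i$, where the pair $\{i,i+1\}$ contains the source of $J$ and $\{j,j+1\}$ contains its sink. The crossing $\sigma_i$ has $J$ underneath, so it may be moved forward through the first pair of turns. The crossing $\sigma_j$ has $J$ on top, so it may be moved backward through the last pair. The pairs in between are unmarked. If $h=1$, then $J$ has at most one mark, so at least one of the two moves is allowed. Thus $X'$ is equivalent to $X$ with $\sigma^2$ inserted between $I$ and $J$. Multiplying \eqref{eq:skein} by $\sigma$ gives, up to $q$-shifts, a triangle
\[
\hat X'\to\hat X\to\Cone(z'-z''|\hat X''),
\]
where $X''$ has $\sigma$ in place of $\sigma^2$. Moving this crossing to the source or the sink of $J$ shows that $X''$ is the spiral in which $I$ and $J$ have exchanged their final endpoints. The variables $z',z''$ belong to the two new intervals.

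Both $X^\circ$ and $X''$ have a smaller sum of squares. By induction and Lemma~\ref{lem:even}, the third term of each triangle is pure. So the following do not depend on the positions of the intervals, up to $q$-shifts: the groups $E^i(\hat X)$ for $i\ne0,1$, and the odd part of $E^1(\hat X)$. We compute them in two extreme positions. Assume the intervals point to the right; the other case follows by reading the diagrams backwards.

First put all left endpoints in $(0,1)$, with the marked source leftmost. Then $e=1$ and $X=\beta W_r$ for a braid $\beta$. The standard form is $g^{-1}\beta W_rg$, where the negative braid $g$ carries the marked sink to the right. In $g^{-1}\beta W_r$ the strands entering the box are still on top. So it is a product of $p'$ factors followed by $W_r$, and in each factor one through strand passes under some adjacent strands bound for the box. Insert a box on those strands after each factor. By (F1) this replaces the complex by a sum of $q$-shifted copies. By (F3) each factor now lies in degrees $0$ and $1$. Since $g$ lies in degrees $\le0$, we get $E^i(\hat X)=0$ for $i>0$.

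Next put all right endpoints in $(-1,0)$, with the marked sink rightmost. Then $f=d$, and $g$ is a negative braid carrying the marked source to the left. The same argument, applied to the strands leaving the box, gives $p$ factors in degrees $-1$ and $0$. The remaining factor $g^{-1}$ lies in degrees $\ge0$. So here $E^i(\hat X)=0$ for $i<0$.

Hence in every position $E(\hat X)$ lies in columns $0$ and $1$, and $E^1(\hat X)$ is even. The spectral sequence degenerates. Since $F(\hat X)$ is even, $E^1(\hat X)=0$ and $E^0(\hat X)$ is even.
\end{proof}

\section{Parity for Curves along a Line}\label{sec:parity}

In this section we ignore $q$-shifts and identify equivalent marked complexes.

\subsection{Adding a Lattice Point}
For $X$ in standard form on $d$ strands and a letter $\epsilon$, put
\[
X\cdot\epsilon=\epsilon_d\,(X\sqcup1),\qquad \epsilon\cdot X=(1\sqcup X)\,\epsilon_1,
\]
again in standard form. These operations are exact, commute with each other, and respect equivalence. Also $u\cdot T_w\cdot v=T_{uwv}$. Whenever we apply $E$, the total number of strands is understood to be $k+1$.

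Let $X$ be an upper spiral. Number its arcs $1,\dots,r$ by the order of their sinks from left to right, and let the marked sink lie on arc $s$. Let $X_j$ be the upper spiral in which the $j$th interval is lengthened by one turn at its sink. Let $X_0$ be the upper spiral with a new unit interval to the left of all the others. In each case the new turn is the marked sink.

\begin{lemma}\label{lem:letter}
For an upper spiral $X$:
\begin{enumerate}
\item $\hat X\cdot0$ is an iterated extension of $\hat X_0,\hat X_1,\dots,\hat X_r$;
\item $\hat X\cdot\B$ is an iterated extension of the same complexes with $\hat X_s$ omitted;
\item $\hat X\cdot\pl$ is an iterated extension of $\hat X_s$ and the $\Cone(z_s-z_j|\hat X_j)$ for $j>s$;
\item if $s=1$, there is a triangle $\hat X\cdot\mi\to\hat X_1\to\Cone(z_1-z_0|\hat X_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X=\beta W_r\beta'$, and add a strand at position $d+1$. The braid $h=\sigma_d\cdots\sigma_{r+1}$ carries it over the others to position $r+1$. For $Y\in K^b(\SBim_{r+1})$ put
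\[
X[Y]=(\beta hYh^{-1}\beta';\,e,d+1).
\]
Let $\kappa=\sigma_s^{-1}\cdots\sigma_{r-1}^{-1}$ and $g=\sigma_f^{-1}\cdots\sigma_{d-1}^{-1}$. By definition $X\cdot\epsilon$ is equivalent to $g\epsilon_dg^{-1}X$. The braid $g^{-1}\beta h\kappa$ carries the strands $d,d+1$ to $r,r+1$, in parallel and above all others. Sliding $\epsilon_d$ along it gives
\[
X\cdot\epsilon=X[\kappa\,\epsilon_rW_r].
\]

Next we claim that
\begin{equation}\label{eq:Xj}
X[W_{r+1}]=X_0,\qquad X[\sigma_j\cdots\sigma_rW_r]=X_j .
\end{equation}
In both cases, conjugate by the layered braid which carries the new turn over the others to its place in $X_0$ or $X_j$. In the first case the two new strands then cross only strands entering or leaving the box, and these crossings are absorbed. In the second case the strand from the $j$th sink becomes a through strand. It lies below the strands entering the box and above all others. Its endpoints are in the same order relative to the old through strands, so its crossings with them cancel. This proves the claim.

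By (F3) there are triangles $J_j\to J_{j+1}\to\Omega^{-1}\sigma_j\cdots\sigma_rW_r$. Taking $j\le r$ gives (1). For (2), take $j<r$ and multiply by $\kappa$. In $\kappa\sigma_j\cdots\sigma_r$ the strand ending at $r+1$ lies below the others, so $\kappa\sigma_j\cdots\sigma_rW_r\simeq\sigma_{j'}\cdots\sigma_rW_r$, where $j'$ is its starting position. As $j$ varies, $j'$ runs over $\{1,\dots,r\}\setminus\{s\}$.

For (3), put $Y_j=\sigma_s^{-1}\cdots\sigma_{j-1}^{-1}\sigma_j\cdots\sigma_rW_r$. Then $X[Y_s]=X_s$ and $Y_r=\kappa\sigma_rW_r$. Apply \eqref{eq:skein} to the crossing $\sigma_{j-1}$ of $Y_{j-1}$. In the third term the crossings before it are absorbed by the box, so we get a triangle
\[
Y_{j-1}\to Y_j\to\Cone(z_s-z_j|\sigma_j\cdots\sigma_rW_r).
\]
Finally, (4) is \eqref{eq:cut}.
\end{proof}

Lemma~\ref{lem:letter} has two symmetric forms. Reading diagrams backwards exchanges sources with sinks, and gives the same statements for $\epsilon\cdot\hat X$. Duality of Soergel bimodules inverts crossings and fixes boxes up to $q$-shift. Followed by reversal of the positions, it reflects a spiral about $0$. This gives the \emph{dual form}, for lower spirals with sinks numbered from right to left. In it $\pl$ and $\mi$ are exchanged, arrows are reversed, and each $\Cone$ becomes $\Omega\Cone$.

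\subsection{Even Homology}
\begin{proposition}\label{prop:bounds}
Let $w\in\{\pl,0,\mi\}^k$.
\begin{enumerate}
\item If $w$ has at most one run of $\mi$, then $E^i(T_w)$ is even for all $i$ and vanishes for $i>0$.
\item If $w$ has at most two runs of $\pl$, then $E^i(T_w)=0$ for $i<0$.
\end{enumerate}
In particular, $T_w$ is pure under the hypotheses of Theorem~\ref{thm:A}.
\end{proposition}

\begin{proof}
Below $u,u',v$ denote words in the letters $0$ and $\B$.

(1) Expand each $\pl$ as $(\B\to\underline R)$. Then $T_w$ is an iterated extension of complexes $\Omega^{-i}u\cdot T_{\mi^j}\cdot v$ with $i\ge0$. Now $T_{\mi^j}=\hat X$ for a lower spiral $X$. By parts (1) and (2) of Lemma~\ref{lem:letter}, in dual form and at both ends, $u\cdot T_{\mi^j}\cdot v$ is an iterated extension of such complexes. It is pure by Theorem~\ref{thm:pure}, and (1) follows.

(2) We first prove a claim. \emph{If $X$ is an upper spiral oriented to the right, with marked sink on arc $s$, then $u\cdot\hat X\cdot\pl^l\cdot v$ is pure and its $E^0$ is free over $\kk[z_1,\dots,z_s]$.}

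For $l=0$ the complex is an iterated extension of spirals in which the arcs of $X$ remain distinct. So the claim follows from Theorem~\ref{thm:pure} and Lemma~\ref{lem:even}. For $l>0$ apply Lemma~\ref{lem:letter}(3). In $X_j$ the marked sink has moved to the right, so the sinks of the arcs $1,\dots,j-1$ are still to its left. By induction $u\cdot\hat X_j\cdot\pl^{l-1}\cdot v$ is pure, with $E^0$ free over $\kk[z_1,\dots,z_j]$. For $j>s$ the form $z_s-z_j$ therefore acts injectively, with cokernel free over $\kk[z_1,\dots,z_s]$. This proves the claim.

Now expand each $\mi$ of $w$ as $(\underline R\to\B)$. Then $T_w$ is an iterated extension of complexes $\Omega^iu\cdot T_{\pl^ju'}\cdot\pl^l\cdot v$ with $i\ge0$. By Lemma~\ref{lem:letter}, $T_{\pl^ju'}$ is an iterated extension of complexes $\hat X$ as in the claim. This gives (2).
\end{proof}

\subsection{Odd Homology}
We find an odd class by looking at an extreme $t$-degree. Let $m_0$ be the abscissa of $O_1$ and $n_0$ the ordinate of $O_k$. Give a pair of turns the weight $mn$ if both are unmarked. Give it the weight $m_0n$ if it consists of $e$ and an unmarked turn, $mn_0$ if it consists of $f$ and an unmarked turn, and $m_0n_0$ if it is $\{e,f\}$.

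\begin{lemma}\label{lem:top}
For a spiral $X$ on $k+1$ strands, the top $t$-degree of $E(\hat X)$ is $|\tau|$ minus the total weight of the pairs of turns lying on different arcs.
\end{lemma}

\begin{proof}
Let $X$ be lower. Lift each arc to a segment of $L$, and consider the right triangle under that segment. The recursion of Proposition~\ref{prop:mirror} sweeps the arcs across these triangles, with their ends moving along the legs. The fourth rule is used when an arc meets an interior lattice point. It either contributes a factor $t$, or replaces the triangle by two smaller ones. So the $t$-degree of $\rho_{\bu,\bv}$ is the number of interior lattice points.

By Lemma~\ref{lem:even}, the top $t$-degree of $E(\hat X)$ exceeds this by $p$. It therefore counts the lattice points of the triangles which are not on the legs. Each triangle is the union of one triangle for each of its turns and one rectangle for each pair of its turns. A rectangle contributes the weight of the pair. A single arc gives the total $|\tau|$. This proves the lemma for lower spirals. The general case follows from \eqref{eq:wall}, since cutting an arc lowers the count.
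\end{proof}

Call a spiral \newword{divided} if its unmarked turns do not all lie on one arc. Call it \newword{critical} if moreover one unmarked turn forms an arc by itself, and all other turns form a second arc. On $k+1$ strands there are $k-1$ unmarked turns. By Lemma~\ref{lem:top}, a divided spiral has top $t$-degree at most
\[
A=|\tau|-(k-2)mn-m_0n-mn_0,
\]
with equality exactly when it is critical. Write $E_A$ for the part of $E$ in $t$-degree $A$.

\begin{lemma}\label{lem:critical}
Let $X$ be a divided spiral, upper or lower, and let $u,v$ be words in $\pl,0,\mi,\B$. Then $E(u\cdot\hat X\cdot v)$ vanishes in $t$-degrees above $A$. If $X$ is critical and $\B$ does not occur in $u,v$, then $E_A(u\cdot\hat X\cdot v)$ is a nonzero free $\kk[z_1,z_2]$-module in column $0$. Otherwise it is zero.
\end{lemma}

\begin{proof}
Expand $\pl$ and $\mi$ in terms of $0$ and $\B$, and apply parts (1) and (2) of Lemma~\ref{lem:letter}. Every $X_j$ is divided. Suppose that $X_j$ is critical. Then $j\neq 0$, and its isolated turn is an arc of $X$. This turn is not the marked sink of $X$, because $X$ is divided. So $X$ is critical and $j=s$. Conversely, if $X$ is critical then so is $X_s$. It occurs once in $\hat X\cdot0$ and does not occur in $\hat X\cdot\B$. The same holds at the other end, and the lemma follows by induction on the lengths of $u$ and $v$.
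\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:letter}(2), $T_{\pl\B}=\hat X$ for an upper spiral with $r=2$ and $s=1$. The spirals $X_0,X_1,X_2$ are divided, and only $X_2$ is critical. By Lemma~\ref{lem:letter}(4), $T_{\pl\B\mi}$ is built from $\hat X_0$ and $\hat X_1$. By the dual of Lemma~\ref{lem:letter}(3), $T_{\mi\B\mi}$ is an extension of the reflections of $\hat X_1$ and $\Omega\Cone(z_1-z_2|\hat X_2)$. Lemma~\ref{lem:critical} now gives the following, for any words $u,v$.
\begin{itemize}
\item[(a)] $E(T_{u\pl\B\mi v})$ vanishes in $t$-degrees $\ge A$.
\item[(b)] $E(T_{u\mi\B\mi v})$ vanishes in $t$-degrees $>A$. Its part $E_A$ is zero if $u$ or $v$ contains $\B$. Otherwise $E_A$ is nonzero and lies in column $1$.
\end{itemize}
We also need:
\begin{itemize}
\item[(c)] $E^j(T_{\mi^i\B\mi^l})=0$ for $j\ge2$.
\end{itemize}
Indeed, $T_{\mi^i\B}$ is a lower spiral with two arcs, oriented to the left. Apply the dual of Lemma~\ref{lem:letter}(3) $l$ times. Once a cone has occurred, the marked sink is the leftmost one and remains so. Hence each resulting term involves at most one $\Omega\Cone$.

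We use the natural maps $T_j^{-1}\to R\to T_j$. Their cones are $\B_j$ and $\Omega^{-1}\B_j$. The cone of their composite has the form $\Cone(z|\B_j)$, by \eqref{eq:cut} with $r=1$.

Replace each $0$ of $w$ by $\pl$. The resulting word has the form $w^+=u\,\mi\,\pl^h\,\mi\,v$ with $h\ge1$. Let $i-1$ be the length of $u$, and put $l=k-i-1$. Define
\[
Y=\Cone(T_{u\,\mi^{h+2}\,v}\to T_{w^+}),\qquad Y'=\Cone(T_{\mi^k}\to T_{\mi^i\pl\mi^l})\simeq\Cone(z|T_{\mi^i\B\mi^l}).
\]
Changing the $h$ middle letters from left to right filters $Y$ by the complexes
\[
Y_j=\Cone(z|T_{u\,\mi\,\pl^{j-1}\B\,\mi^{h-j+1}v}),\qquad 1\le j\le h.
\]
By (a) and (b), $E(Y)$ vanishes in $t$-degrees above $A$, and $E_A(Y_1)\to E_A(Y)$ is an isomorphism. The natural map $Y'\to Y_1$ changes letters only in $u$ and $v$. So by (b) it is an isomorphism on $E_A$. Moreover $E^1_A(Y')\ne0$, since it is the cokernel of $z$ on the nonzero module $E^1_A(T_{\mi^i\B\mi^l})$, whose $q$-degrees are bounded below.

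By (c) and the purity of $T_{\mi^k}$, the complex $Z=T_{\mi^i0\mi^l}$ has $E^j(Z)=0$ for $j\ge2$, and the maps
\[
E^1(Z)\to E^1(T_{\mi^i\pl\mi^l})\to E^1(Y')
\]
are surjective. Choose $\xi\in E^1_A(Z)$ with nonzero image in $E^1_A(Y)$. It is a permanent cycle, since $E(Z)$ has no columns further right. Its image in the spectral sequence of $Y$ is never a boundary, since a differential hitting it would start in $t$-degree above $A$. The map $Z\to Y$ factors as $Z\to T_w\to T_{w^+}\to Y$. So the image of $\xi$ survives to a nonzero class of $F(T_w)$ in the odd degree $2A+1$.

There are even classes as well. The composite $F(T_{\mi^k})\to F(T_w)\to F(T_{\pl^k})$ is a composite of the injections $F(\hat X^-)\to F(\hat X^+)$ in the proof of Lemma~\ref{lem:even}, and $F(T_{\mi^k})$ is even and nonzero.
\end{proof}

\section{The Superpolynomial}\label{sec:super}

\subsection{Toric Braids}
We use the description of the double affine Hecke algebra by braids on the torus \cite{MS}. Fix $K>k+1$ and set $a=-q^K$. Place $K$ base points near $O$, and a puncture slightly south-west of them. The algebra is the group algebra over $\mathbb{Q}(q,t)$ of the $K$-strand braid group of the punctured torus, modulo two relations. The first is $\sigma^{-1}=q\sigma+1-q$. The second says that a strand travelling south-east on the north-east side of the puncture equals $tq^{-K}$ times the same strand on the south-west side.

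Take thin annuli around the meridian and the longitude which contain the base points and avoid the puncture. Cherednik's coinvariant \cite{Ch} is the linear functional $\varphi$ with $\varphi(1)=1$ that is unchanged when a braid is preceded by a braid in the first annulus, or followed by a braid in the second. Let $\ee_j$ be the idempotent on $j$ base points with $\sigma_i\ee_j=\ee_j$.

\begin{definition}\label{def:S}
Cut $C_w$ at its lattice points into $c=c(w)$ pieces. Let $C_i$ be the braid in which one base point travels along the $i$th piece. Then
\[
S_w(q,t,a)=q^{\delta(w)}(1+a)^{c}\,\varphi(C_1\ee_KC_2\cdots\ee_KC_c).
\]
\end{definition}
Up to a monomial and the names of the variables, this is the evaluation of the element attached to $C_w$ in \cite{GL}. The proof below shows that it depends on $K$ only through $a$.

Let a point travelling south-east pass $j$ stationary base points which carry $\ee_j$. Passing on the north-east gives $\theta_-=\sigma_1^{-1}\cdots\sigma_j^{-1}\ee_j$, and passing on the south-west gives $\theta_+=\sigma_1\cdots\sigma_j\ee_j$. In the Hecke algebra,
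\begin{equation}\label{eq:hecke}
\theta_-=q^{j+1}\theta_++(1-q^{j+1})\ee_{j+1},\qquad \theta_-=q^j\theta_++(1-q^j)(1\sqcup\ee_j)(\ee_j\sqcup1).
\end{equation}
The first identity is the class of \eqref{eq:cut}. For the second, multiply on the left by $1\sqcup\ee_j$, which fixes $\theta_\pm$, and expand each $\sigma_i^{-1}$. A word missing a generator is absorbed by the two idempotents.

\subsection{The Euler Characteristic}
Put $\chi(X)=\sum_i(-1)^i\PC(E^i(X))$. It is additive in triangles.

\begin{proposition}\label{prop:euler}
For every $w\in\{\pl,0,\mi\}^k$ we have $S_w=(1-q)^{c(w)}t^{\delta(w)-|\tau|}\chi(T_w)$. Both sides equal $q^{\delta(w)}\langle X,w\rangle$, where $X$ is the spiral with one turn, and the bracket of a spiral and a word is computed by the following rules. For an upper spiral, in the notation of Lemma~\ref{lem:letter},
\begin{align}
\langle X,\pl v\rangle&=q^{r-s}\langle X_s,v\rangle+(1-q)\sum_{j>s}q^{r-j}\langle X_j,v\rangle,\label{eq:r1}\\
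\langle X,0v\rangle&=\langle X_0,v\rangle+(1-q)\sum_{j\ge1}q^{r-j}\langle X_j,v\rangle,\label{eq:r2}\\
t\,\langle X,\mi v\rangle&=\langle X,\pl v\rangle-\langle X,0v\rangle.\label{eq:r3}
\end{align}
For spirals on $k+1$ strands, in the notation of \eqref{eq:wall} and Lemma~\ref{lem:even},
\begin{equation}\label{eq:r4}
q^r\langle X^+,\emptyset\rangle=t\langle X^-,\emptyset\rangle+\langle X^\circ,\emptyset\rangle,\qquad \langle X,\emptyset\rangle=\rho_{\bu,\bv}\ \text{ if $X$ is lower},
\end{equation}
where $r$ is the number of arcs of $X^\pm$.
\end{proposition}

\begin{proof}
The rules determine $\langle X,w\rangle$, so it suffices to extend each side to a solution of them. Let $v$ have $v_0$ zeros and $v_-$ minus signs.

\emph{The homological solution.} Put
\[
\langle X,v\rangle=q^{-|\tau|}(1-q)^{r+v_0}(q/t)^{p+v_-}\chi(\hat X\cdot v).
\]
Rule \eqref{eq:r3} is the skein relation $[T]-q[T^{-1}]=1-q$. Rule \eqref{eq:r1} follows by applying $\sigma^{-1}=q\sigma+1-q$ to the crossings of $\kappa$, as in the proof of Lemma~\ref{lem:letter}(3). Rule \eqref{eq:r4} is the class of \eqref{eq:cut}, together with Lemma~\ref{lem:even} and Theorem~\ref{thm:pure}. For \eqref{eq:r2}, note that $X\cdot0=X[W_r]$ does not depend on $s$, so we may compute with $s=1$. Then \eqref{eq:cut} gives
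\begin{equation}\label{eq:r5}
q^r\langle X_1,v\rangle=t\langle X,\mi v\rangle+\langle X_0,v\rangle .
\end{equation}
Combining this with \eqref{eq:r1} and \eqref{eq:r3} gives \eqref{eq:r2}.

\emph{The toric solution.} Attach to $(X,v)$ the following element $b(X,v)$. First, $r$ base points move along the meridian to the initial points of the arcs of $X$. They run along these arcs simultaneously, and then return to $O$. If $v$ is empty, the marked arc ends at $Q$ and its point returns along the longitude. Otherwise that point continues from $O$ along the rest of the curve. It passes above or below all the other points and the puncture at each $\pl$ or $\mi$ of $v$, and $\ee_K$ is inserted at each $0$. Put
\[
\langle X,v\rangle=\pi_r(1+a)^{v_0}\varphi(b(X,v)),\qquad \pi_r=\prod_{i=0}^{r-1}(q^i+a).
\]
We may insert $\ee_K$ at either end without changing $\varphi$. Hence we may insert an idempotent on any set of points that stay at rest until the next $\ee_K$.

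The first identity of \eqref{eq:hecke} with $j=K-1$, followed by the puncture relation, gives \eqref{eq:r3}. The isotopy in \eqref{eq:Xj} only pulls tight the path of one point, away from the puncture. It is therefore an isotopy of toric braids, and the same expansion of $\kappa$ gives \eqref{eq:r1}.

Now apply the second identity of \eqref{eq:hecke} to a point passing the $j=K-r$ points which have not moved. In its last term the moving point stops and one of the others sets off, so the arc is cut. Since $q^{K-r}\cdot tq^{-K}=q^{-r}t$ and $\pi_r(1-q^{K-r})=q^{-r}\pi_{r+1}$, we obtain
\begin{equation}\label{eq:toriccut}
q^r\pi_r\,\varphi(\text{above})=t\,\pi_r\,\varphi(\text{below})+\pi_{r+1}\,\varphi(\text{cut}).
\end{equation}
This gives the first half of \eqref{eq:r4}. It also gives \eqref{eq:r5}, and hence \eqref{eq:r2} as before.

Finally, any connected pair $(\bu,\bv)$ defines a toric braid in the same way, and $\pi_r\varphi$ of this braid obeys the four rules of Proposition~\ref{prop:mirror}. In the first rule a point stays at rest, and $\pi_r=(q^{r-1}+a)\pi_{r-1}$. The second and third change the braid only by a braid in one of the two annuli, at the start or at the end. The fourth is \eqref{eq:toriccut}. So the value is $\rho_{\bu,\bv}$, which completes \eqref{eq:r4}.
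\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:bounds}, $T_w$ is pure. So $F(T_w)$ is even, with Poincar\'e series $\chi(T_w)$. Proposition~\ref{prop:euler} gives
\[
S_w=(1-q)^{c(w)}\,t^{\delta(w)}\,\PC\big(\HHH(T(\beta_L)T_w)\big).
\]
This is \eqref{eq:main}, because our braid for $\LL_w$ has $\delta=\delta(w)$.

All of this holds over every field. Over $\Z$, the Hochschild cohomology of a Bott--Samelson bimodule is free abelian, by the usual induction on partial traces. So in each $(q,a)$-degree the integral KR complex is a finite complex of finitely generated free abelian groups, and the complex over $\kk$ is obtained from it by base change. Torsion of prime order $\ell$ would give homology in two consecutive degrees over $\mathbb{F}_\ell$. Hence the integral homology is free.
\end{proof}

\end{document}
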